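\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\welfare}{\textsc{Welfare}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Static list prices for multi-item multi-unit prophet inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller holds at least $k$ copies of each of $m$ items and posts prices to unit-demand buyers with independent values, in order to maximize welfare. For $m=1$, Chawla, Devanur, and Lykouris found the optimal static price, which loses a fraction of about $\sqrt{\ln k/k}$ of the welfare, and asked for an extension to many items. Huang recently showed that with many items static prices guarantee only $1/2$, and prices that rise with sales guarantee less than $0.829$, however large $k$ is.

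We show that a vanishing amount of noise removes both barriers. Our seller fixes one list price per item and gives each buyer an independent store-wide discount of at most $1/\sqrt{2k\ln k}$. This scheme is anonymous, non-adaptive, and order-oblivious. Its competitive ratio is $1-(1+o(1))\sqrt{2\ln k/k}$ for any number of items and any arrival order. The constant $\sqrt2$ is optimal among schemes that offer i.i.d.\ price vectors, and no such scheme approaches $1$ for XOS buyers. In random order the discount is unnecessary. There, static prices achieve $1-1/e$ for $k=1$ and $1-(1+o(1))/\sqrt{2\pi k}$ as $k$ grows, and both bounds are optimal even for one item.
\end{abstract}

\section{Introduction}

In the \emph{prophet inequality} problem \cite{KS77}, a seller allocates one unit among buyers who arrive online with independent values, and competes with the best allocation in hindsight. Samuel-Cahn \cite{SC84} showed that one fixed price attains the optimal ratio of $1/2$. With $k$ units, the ratio of a fixed price tends to $1$ \cite{HKS07}. Chawla, Devanur, and Lykouris \cite{CDL24} obtained, for each $k$, the ratio
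\[
\phi_k=\Pr[X\le k-1],\qquad\text{where $X$ is Poisson and }\ \Pr[X\le k-1]=\tfrac1k\E[\min(X,k)].
\]
It satisfies $1-\phi_k\sim\sqrt{\ln k/k}$, and no static price guarantees more \cite{JMZ23}.

Chawla et al.\ left open the case of several different items. The new difficulty is substitution: when an item sells out, its buyers move to other items, which may sell out in turn. Huang \cite{Hua26} recently proved that static prices then guarantee exactly $1/2$ for every $k$, even with unit-demand buyers. The item pricings known to approach $1$ for any number of items react both to the inventory and to the identity of the buyer \cite{CDHW25}. This leads to the following questions.
\begin{center}
\emph{Can prices that react to nothing be near-optimal for any number of items?\\
If so, how much does substitution cost compared with a single item?}
\end{center}

\paragraph{Stationary pricings.} Static prices are attractive because they are anonymous, non-adaptive, and order-oblivious. These properties survive if each buyer faces an independent draw from one fixed distribution over price vectors. We call such a pricing \emph{stationary}. An infinitesimal perturbation of this kind is already used in \cite{CDL24} to break ties. Huang's bounds allow random prices, but only if they are drawn once for all buyers.

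\subsection{Our results}

\paragraph{Worst-case order.} Our main result (Theorem~\ref{thm:main}) is a stationary pricing for unit-demand buyers whose competitive ratio, for any number of items, is at least
\begin{equation}\label{eq:psi}
\psi_k:=\Big(1-\sqrt{\tfrac{2\ln k}{k}}\Big)\Big(1-\tfrac1{\sqrt{2k\ln k}}\Big)\Big(1-\tfrac1k\Big)^2=1-(1+o(1))\sqrt{\tfrac{2\ln k}{k}} .
\end{equation}
It consists of static list prices and a small random discount. We have $\psi_{40}>0.51$, $\psi_{100}>0.66$, and $\psi_{1000}>0.87$; in the last case the discount is below $1\%$. The bound is of interest only for large supply, since static prices always achieve $1/2$.

The loss in \eqref{eq:psi} is optimal to first order among stationary pricings (Theorem~\ref{thm:tight}). Substitution therefore multiplies the single-item loss $1-\phi_k$ by exactly $\sqrt2$ in the limit. The result cannot be extended to fractionally subadditive (XOS) buyers, for whom stationary pricings stay bounded away from $1$ (Theorem~\ref{thm:xos}).

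\paragraph{Random order.} If buyers arrive in uniformly random order, purely static prices suffice, and substitution costs nothing to first order. Theorem~\ref{thm:random} gives the ratio $1-(1+o(1))/\sqrt{2\pi k}$ for any number of items, and explicit bounds for small supply (Table~\ref{tab:small}). Even for one item, static prices cannot beat $1-e^{-k}k^k/k!$ \cite{AM23}, which has the same asymptotics.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Supply $k$ & 1&2&3&4&5&6\\\hline
One item, worst-case order: $\phi_k$ \cite{CDL24} &0.500&0.585&0.630&0.660&0.682&0.698\\\hline
Many items, random order: Theorem~\ref{thm:random} &0.632&0.703&0.750&0.779&0.800&0.815\\\hline
One item, random order: optimum \cite{AM23} &0.632&0.729&0.775&0.804&0.824&0.839\\\hline
\end{tabular}
\caption{Competitive ratios of static prices, truncated to three digits.}\label{tab:small}
\end{table}

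\subsection{Our techniques}

\paragraph{Reserving room for second choices.} As in \cite{SC84,CDL24}, we split welfare into revenue and utility. Utility requires that items rarely sell out. To ensure this we count a buyer's $r$-th choice as $q^{r-1}$ units of demand, for a small $q$, and clear the market for this weighted demand. Geometric rank weights and an exponential-moment bound on stock-outs are also how Huang \cite{Hua26} protects reserved copies in his supply-based mechanism. Alone, they do not secure revenue. An expensive item may be filled on paper by the second choices of many buyers who never come.

\paragraph{The discount bounds the reserved room.} Suppose all prices are multiplied by a random factor. A buyer's expected spending is then a difference of two utilities divided by the range of the factor, an identity familiar from item pricing for revenue \cite{CTT19}. Lower choices change her weighted utility by a factor of at most $1/(1-q)$. Hence the copies reserved for them have a small total price, whatever the number of items. This is the step that yields a ratio close to $1$.

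\paragraph{A trade-off in random order.} Here we use the equalizing rule of \cite{CDL24} for all items at once: the fraction of each item that is sold should equal the fraction of time it is in stock. Sales are no longer sums of independent variables, so the Bernoulli reductions of \cite{CDL24,AM23} do not apply. We use only that one more buyer causes zero or one more sale of a given item. This bounds the product of the expected leftover and the expected time out of stock.

\subsection{Related work}

\paragraph{Many items in worst-case order.} Static prices achieve $1/2$ for XOS buyers \cite{FGL15}. Dual prices achieve $1-O(\sqrt{\log(mk)/k})$ with $m$ items \cite{CDH17,Hua26}, which is vacuous for large $m$. Chawla, Dang, Huang, and Wang \cite{CDHW25} obtain $1-(k/(k+1))^k$ for XOS buyers with \emph{supply-based} prices, which rise as copies sell, and $1-O(\sqrt{\log k/k})$ with adaptive personalized prices. For unit-demand buyers and large $k$, Huang \cite{Hua26} places the ratio of supply-based prices between $e/(e+1)$ and $2\sqrt2-2$. Our instance for Theorem~\ref{thm:tight} borrows his layout of a main item, backup items, and two orders. Teng and Wang \cite{TW26} learn anonymous non-static prices for large supplies.

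\paragraph{Random order.} Arnosti and Ma \cite{AM23} settle the single-item case. For unit-demand buyers, Ehsani et al.\ \cite{EHKS18} obtain $1-1/e$ with prices that fall over time, or with fixed prices if the seller selects the item offered to each buyer. They also observe that removing a buyer can only increase availability. Vijaykumar \cite{Vij21} proves concentration of sell-out times in random serial dictatorship. Item prices have been obtained from fixed points before, for example in \cite{CCF22,Hua26}.

\section{Model}

There are $m$ items, and item $j$ has $k_j\ge k$ copies. Buyer $t\in[n]$ has a value vector $v_t\in\R_{\ge0}^m$ with finite mean. The vectors are independent and their distributions are known; the coordinates of one vector may be correlated. Except in Theorem~\ref{thm:xos}, each buyer takes at most one item.

\paragraph{Pricings.} At prices $p\in\R^m_{\ge0}$, the \emph{list} of buyer $t$ consists of the items with $v_{tj}>p_j$, in decreasing order of $v_{tj}-p_j$. She buys the first item on it that is in stock. A \emph{static} pricing offers the same vector to everyone. A \emph{stationary} pricing offers i.i.d.\ vectors, independent of the values. The seller does not know the arrival order. It is either fixed in advance by an adversary or uniformly random.

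\paragraph{Performance metric.} $\welfare$ is the expected total value of the purchases, and $\opt$ is the expected value of the best allocation in hindsight. The competitive ratio is the infimum of $\welfare/\opt$ over all instances with supplies at least $k$ and, in the worst-case model, over all orders. Every $o(1)$ term depends on $k$ alone. We write $x_+=\max(x,0)$.

\paragraph{Ties.} For the guarantees we assume that, for each $p$, the numbers $0,v_{t1}-p_1,\dots,v_{tm}-p_m$ are almost surely distinct. This is the analogue of the atomless assumption in \cite{CDL24}. It can be enforced by adding independent surcharges, uniform on $[0,\kappa]$, at an additive cost of at most $n\kappa$ for arbitrarily small $\kappa$. In the hard instances, a buyer ignores items she values at zero, and otherwise breaks ties in favor of buying and of lower indices. A stationary pricing can imitate random tie-breaking by perturbing its prices.

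\section{Two pricing schemes and their guarantees}

\paragraph{Revenue and utility.} For $p\in\R^m_{\ge0}$ let $R(p)=\sum_jk_jp_j$ and $U(p)=\sum_t\E[\max_j(v_{tj}-p_j)_+]$. Writing each allocated value as a price plus a surplus gives
\begin{equation}\label{eq:opt}
\opt\le R(p)+U(p).
\end{equation}
The same bound holds for the ex-ante relaxation, so our guarantees hold against it too. Both schemes obtain their prices from the following standard fact.

\begin{lemma}\label{lem:clear}
Let $f:[0,P]^m\to\R^m$ be continuous, with $f_j(p)<0$ whenever $p_j=P$. Then there is a $p$ such that $f_j(p)\le0$ for all $j$, with equality whenever $p_j>0$.
\end{lemma}
\begin{proof}
Take a Brouwer fixed point of the map that sends $p$ to the projection of $p+f(p)$ on $[0,P]^m$.
\end{proof}

\paragraph{The scheme for worst-case order.} For $k\ge2$ set
\[
q=\frac1k,\qquad \eps=\sqrt{\frac{2\ln k}{k}},\qquad \eta=\frac q\eps=\frac1{\sqrt{2k\ln k}} .
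\]
Given list prices $p$, buyer $t$ is offered $\theta_tp$, where the $\theta_t$ are independent and uniform on $[1-\eta,1]$. The \emph{weighted demand} for item $j$ is
\[
D_j(p)=\sum_t d_{tj},\qquad d_{tj}=\sum_{r\ge1}q^{r-1}\Pr[\text{$j$ is $r$-th on the list of $t$ at prices $\theta_tp$}].
\]
It is continuous in $p$ because ties have probability zero. It tends to $0$ as $p_j\to\infty$, uniformly in the other prices. By Lemma~\ref{lem:clear} we can choose list prices such that
\begin{equation}\label{eq:rule}
D_j(p)\le(1-\eps)k_j\quad\text{for all $j$, with equality whenever $p_j>0$.}
\end{equation}
The analysis rests on two lemmas, proved in Section~\ref{sec:worst}.

\begin{lemma}\label{lem:stockout}
Under \eqref{eq:rule}, in every arrival order, each item sells out with probability at most $q$.
\end{lemma}

\begin{lemma}\label{lem:first}
Under \eqref{eq:rule}, the expected total value of the buyers for the first items on their lists is at least $(1-\eps)(1-\eta)(1-q)\big(R(p)+U(p)\big)$.
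\end{lemma}

\begin{theorem}\label{thm:main}
For every $k\ge2$, every number of items, and every arrival order, this scheme satisfies $\welfare\ge\psi_k\cdot\opt$, where $\psi_k=1-(1+o(1))\sqrt{2\ln k/k}$ is given by \eqref{eq:psi}.
\end{theorem}
\begin{proof}
The stock that buyer $t$ finds is independent of $(v_t,\theta_t)$. So by Lemma~\ref{lem:stockout}, given $(v_t,\theta_t)$, she obtains her first choice with probability at least $1-q$. Now apply Lemma~\ref{lem:first} and \eqref{eq:opt}.
\end{proof}

\begin{remark}
A buyer with values $v_t$ at prices $\theta_tp$ behaves like a buyer with values $v_t/\theta_t$ at prices $p$. So if the values already carry this small multiplicative noise, purely static prices achieve $(1-\eta)\psi_k$ in every order.
\end{remark}

Section~\ref{sec:limits} shows that neither the constant $\sqrt 2$ nor the restriction on valuations can be dropped. Both statements hold even if the seller draws the price distribution at random at the start.

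\begin{theorem}\label{thm:tight}
In worst-case order, every stationary pricing scheme for unit-demand buyers has competitive ratio at most $1-(1-o(1))\sqrt{2\ln k/k}$.
\end{theorem}

\begin{theorem}\label{thm:xos}
There is a constant $c>0$ such that, in worst-case order and for all large $k$, every stationary pricing scheme for XOS buyers has competitive ratio at most $1-c$.
\end{theorem}

\paragraph{The scheme for random order.} Generate the order from independent uniform arrival times in $[0,1]$. For static prices $p$, let $\mu_j(p)$ be the expected fraction of the copies of $j$ that are sold. Let $\delta_j(p)$ be the expected length of time for which $j$ is in stock. Both are continuous in $p$, and $\mu_j<1/2<\delta_j$ once $\Pr[\max_tv_{tj}>p_j]<1/2$. By Lemma~\ref{lem:clear} we can choose static prices such that
\begin{equation}\label{eq:rule2}
\mu_j(p)\le\delta_j(p)\quad\text{for all $j$, with equality whenever $p_j>0$.}
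\end{equation}
The next two lemmas hold for arbitrary static prices and are proved in Section~\ref{sec:random}.

\begin{lemma}\label{lem:decomp}
In random order, $\welfare\ge\sum_j\mu_jk_jp_j+(\min_j\delta_j)\,U(p)$.
\end{lemma}

\begin{lemma}\label{lem:tradeoff}
Fix an item $j$. Let $g=k_j(1-\mu_j)$ be its expected leftover and $h=1-\delta_j$ its expected time out of stock. Then:
\begin{enumerate}
\item[(a)] $gh\le(1-h)/4$;
\item[(b)] $\delta_j\ge\int_0^1(1-\mu_j)^s\,ds$;
\item[(c)] for every $\gamma>0$ there is a $C$, depending only on $\gamma$, with $\sqrt{gh}\le\frac1{\sqrt{2\pi}}+\gamma+C\sqrt h$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:random}
In random order, for every $k\ge1$ and every number of items, static prices satisfying \eqref{eq:rule2} have competitive ratio at least
\[
\max\Big\{1-\frac1e,\ 1-\frac2{1+\sqrt{16k+1}}\Big\}.
\]
As $k\to\infty$, their ratio is at least $1-(1+o(1))/\sqrt{2\pi k}$.
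\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decomp}, \eqref{eq:opt}, and \eqref{eq:rule2}, the ratio is at least $\min_j\delta_j$. Fix $j$. By \eqref{eq:rule2} we have $1-\mu_j\ge h$, so $g\ge kh$. Part (a) gives $4kh^2+h\le1$, that is, $h\le2/(1+\sqrt{16k+1})$. If $h>1/e$, part (b) gives $1-h>\int_0^1e^{-s}ds=1-1/e$, a contradiction. Finally, (a) and (c) give $\sqrt k\,h\le1/\sqrt{2\pi}+\gamma+Ck^{-1/4}$, and $\gamma$ is arbitrary.
\end{proof}

\section{Stock-outs and first choices (Lemmas~\ref{lem:stockout} and \ref{lem:first})}\label{sec:worst}

\begin{proof}[Proof of Lemma~\ref{lem:stockout}]
Number the buyers in order of arrival, and let $N_j(t)$ count the copies of $j$ sold to the first $t$ of them. Put $x=1/(1-\eps)$ and $b_j(t)=\exp\big((x-1)\sum_{s\le t}d_{sj}\big)$. By \eqref{eq:rule},
\begin{equation}\label{eq:chernoff}
x^{-k_j}b_j(t)\le\big((1-\eps)e^{\eps}\big)^{k_j}\le e^{-\eps^2k/2}=q .
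\end{equation}
We show by induction on $t$, for all sets of items $S$ simultaneously, that
\begin{equation}\label{eq:moment}
\E\prod_{j\in S}x^{N_j(t)}\le\prod_{j\in S}b_j(t).
\end{equation}
This is clear for $t=0$. For the step, condition on the list of buyer $t$, which is independent of the past. If the list misses $S$, the product does not change. Otherwise let $T$ be the set of items that precede the first item of $S$ on the list, so $T\cap S=\emptyset$. She buys at most one item of $S$, and only if all of $T$ is sold out. Hence
\[
\prod_{j\in S}x^{N_j(t)}\le\prod_{j\in S}x^{N_j(t-1)}\Big(1+(x-1)\prod_{i\in T}x^{N_i(t-1)-k_i}\Big).
\]
Apply the induction hypothesis to $S$ and to $S\cup T$, and then \eqref{eq:chernoff} to the items of $T$. The right side has expectation at most $\big(1+(x-1)q^{|T|}\big)\prod_{j\in S}b_j(t-1)$. Averaged over the list, the first factor is at most $1+(x-1)\sum_{j\in S}d_{tj}$. This proves \eqref{eq:moment}. Taking $S=\{j\}$, Markov's inequality and \eqref{eq:chernoff} give $\Pr[N_j(n)=k_j]\le q$.
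\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Write $R=R(p)$ and $U=U(p)$. If $j_1,j_2,\dots$ is the list of buyer $t$ at prices $\theta p$, define
\[
u_t(\theta)=v_{tj_1}-\theta p_{j_1},\qquad \tilde u_t(\theta)=\sum_{r}q^{r-1}(v_{tj_r}-\theta p_{j_r}),
\]
both being $0$ for an empty list. The surpluses along the list are positive and decreasing, so
\begin{equation}\label{eq:sandwich}
u_t(\theta)\le\tilde u_t(\theta)\le u_t(\theta)/(1-q).
\end{equation}
Both functions are continuous and piecewise linear in $\theta$. Away from ties, their derivatives are $-p_{j_1}$ and $-\sum_rq^{r-1}p_{j_r}$.

Let $\Pi$ be the expected total list price of the first choices. Averaging the two derivatives over $\theta\in[1-\eta,1]$, and using \eqref{eq:rule}, we get
\[
\eta\,\Pi=\sum_t\E[u_t(1-\eta)]-U,\qquad
\eta(1-\eps)R=\eta\sum_jp_jD_j(p)=\sum_t\E[\tilde u_t(1-\eta)-\tilde u_t(1)].
\]
By \eqref{eq:sandwich}, the last sum is at most $(U+\eta\Pi)/(1-q)-U=(qU+\eta\Pi)/(1-q)$. Since $q/\eta=\eps$, this says $\Pi\ge(1-q)(1-\eps)R-\eps U$. Therefore
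\[
U+\Pi\ge(1-q)(1-\eps)(R+U).
\]
The first choice of buyer $t$ has value $u_t(\theta_t)+\theta_tp_{j_1}\ge u_t(1)+(1-\eta)p_{j_1}$. The expected total is thus at least $(1-\eta)(U+\Pi)$.
\end{proof}

\section{Limits of stationary pricing (Theorems~\ref{thm:tight} and \ref{thm:xos})}\label{sec:limits}

In both proofs we fix an instance and a distribution over orders, and bound the welfare of every price distribution. The bounds then extend to mixtures by averaging.

\subsection{The constant $\sqrt2$ is necessary}

A single item may sell out with probability about $k^{-1/2}$. The next instance forces almost all items to sell out with probability about $k^{-1}$, which requires $\sqrt2$ times as much unsold supply.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix $\zeta\in(0,1/10)$, let $k$ be large, and let $M$ be sufficiently large in terms of $k$. Put
\[
w=k^{-\zeta},\qquad u=k^{-1/2+\zeta},\qquad \nu=\lceil k^{3/2-2\zeta}\rceil,\qquad \Delta=\sqrt{2k\ln k}.
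\]
There are a main item $0$ and backups $1,\dots,M$, with $k$ copies each. The buyers are:
\begin{itemize}
\item for each backup, $k^2$ \emph{locals}, who value it at $1/M$;
\item $k$ \emph{regulars}, who value item $0$ at $w$, and one \emph{top buyer}, who values it at $wk$;
\item $\nu$ \emph{flexible} buyers, each valuing item $0$ at $w+u$ and a uniformly random backup at $2u$.
\end{itemize}
The \emph{quiet} order is flexible buyers, regulars, top buyer, locals. The \emph{congested} order moves the locals to the front.

Let $V=k+2wk+2u\nu=(1+o(1))k$. The backups of the flexible buyers are distinct with probability at least $1-\nu^2/M$. Give them these backups, give item $0$ to the top buyer and $k-1$ regulars, and give the rest to locals. For large $M$ this shows $\opt\ge V-1$.

In a run of the pricing, let $k-\Lambda$ be the total value of the locals served. Let $Y$ and $Z$ count the regulars and the flexible buyers who buy item $0$. The realized welfare is at most $V$ minus
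\begin{equation}\label{eq:loss}
\Lambda+w(k-Y-Z)+uZ+wk\,\one\{\text{the top buyer is not served}\}.
\end{equation}
All four terms are non-negative. We show that the expectation of \eqref{eq:loss}, averaged over the two orders, is at least $(1-o(1))\sqrt{1-6\zeta}\,\Delta$. The theorem follows since $\zeta$ is arbitrary. We may assume that each term has expectation at most $2\Delta$ in each order.

\emph{The quiet order.} Let $\alpha=\Pr[p_0\le w]$. Let $\beta_i$ be the probability that a flexible buyer with backup $i$ picks item $0$ when everything is in stock, and let $\beta$ be the average of the $\beta_i$. Outside an event of probability $\nu^2/M$, the count $Z$ equals the minimum of $k$ and a $\mathrm{Bin}(\nu,\beta)$ variable. As $\E Z\le2\Delta/u=o(k)$, we get $\nu\beta=o(k)$. The second term of \eqref{eq:loss} gives
\begin{equation}\label{eq:full}
\alpha k+\nu\beta\ge k-2\Delta/w-1 .
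\end{equation}
In particular $\alpha\ge3/4$ and $\beta=o(1)$.

\emph{The congested order.} Let $X_i$ count the locals of backup $i$ who are offered it at a price of at most $1/M$. These are independent binomial variables. Let
\[
B=\{i:\ \beta_i\le1/2\ \text{ and }\ \Pr[X_i\ge k]\ge k^{-1+5\zeta}\},
\]
and suppose that $|B|\ge k^{-\zeta}M$. Then, with probability $1-o(1)$, the locals exhaust at least $\frac12k^{-1+4\zeta}M$ backups in $B$. Condition on such an outcome.

A flexible buyer whose backup is exhausted wants item $0$ whenever $p_0\le w$. So each flexible buyer wants it with probability at least $\beta+\frac18k^{-1+4\zeta}$. By \eqref{eq:full}, the demand for item $0$ ahead of the top buyer dominates a sum of independent Bernoulli variables with mean at least
\[
k-2\Delta/w-1+\tfrac18k^{1/2+2\zeta}\ge k+k^{1/2+\zeta}.
\]
By Chebyshev's inequality the top buyer is unserved with probability $1-o(1)$. This costs $(1-o(1))wk>2\Delta$, a contradiction. Hence $|B|=o(M)$.

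\emph{The backups.} At most $2\beta M=o(M)$ backups have $\beta_i>1/2$. So all but $o(M)$ backups satisfy $\Pr[X_i\ge k]<k^{-1+5\zeta}$. Slud's inequality \cite{Slu77} states that if $X\sim\mathrm{Bin}(N,\pi)$ with $\pi\le1/4$ and $N\pi\le k\le N$, then $\Pr[X\ge k]\ge1-\Phi\big((k-N\pi)/\sqrt{N\pi(1-\pi)}\big)$, where $\Phi$ is the standard normal distribution function. For $N=k^2$ and mean $k-\sqrt{1-6\zeta}\,\Delta$, this bound is $k^{-1+6\zeta+o(1)}$. Thus all but $o(M)$ backups have $\E X_i\le k-\sqrt{1-6\zeta}\,\Delta$. It follows that $\E\Lambda\ge(1-o(1))\sqrt{1-6\zeta}\,\Delta$ in both orders.
\end{proof}

\subsection{XOS buyers sustain a cascade}

An XOS valuation is a maximum of additive ones. The buyer takes a utility-maximizing set of items in stock, with at most one copy of each. A buyer who misses one item may now take many others, so a stock-out can reproduce itself.

We use Schnitger's bounded-degree acyclic digraphs \cite{Sch83}. They have at most $r2^{r+2}$ vertices, and $\Omega(r2^r)$ edges must be removed to reduce their depth to $2^{r/2}$. Hence there are constants $d$ and $c_0>0$ such that, for every $L$, some acyclic digraph of maximum degree at most $d$ retains a directed path on $L$ vertices after the deletion of at most a $c_0$ fraction of its vertices.

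\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Take this graph for $L=10\cdot4^k$. Each vertex $a$ owns $M$ items with $k$ copies each, where $M$ is large. It has two kinds of buyers.
\begin{itemize}
\item Each of $2k$ \emph{locals} is active with probability $1/2$. She is then additive, with value $1/M$ for each item of $a$. Otherwise her values are zero.
\item Each of $100k$ \emph{switchers} has a uniformly random \emph{favorite} $i$ among the items of $a$. She values a set $S$ at $\max\{(2d+1)\one\{i\in S\},\frac2M|S\cap O_a|\}$, where $O_a$ holds the items of the out-neighbors of $a$.
\end{itemize}
All locals arrive first. The switchers follow, vertex by vertex, in topological order.

Let $W=k+100k(2d+1)$. Giving the switchers their favorites and the locals the rest shows that $\opt$ is at least $W-\sqrt k$ per vertex. The \emph{shortfall} of a vertex is $k$ minus the value obtained by its locals, plus the number of its switchers who miss their favorite. Both parts are non-negative, and the buyers of the vertex obtain at most $W$ minus the shortfall. It suffices to show that the average expected shortfall is at least $c_0k/200$.

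Call item $i$ \emph{cheap} if $\Pr[p_i\le1/M]\ge0.9$. Call a vertex \emph{good} if at least $90\%$ of its items are cheap. The locals of any other vertex obtain at most $0.99k$ in expectation. So we are done unless all but a $c_0/2$ fraction of the vertices are good. In that case at least a $c_0/2$ fraction of the vertices end a path of $L$ good vertices; otherwise deleting these ends and the vertices that are not good would leave no path on $L$ vertices.

Fix such a path. Call a vertex \emph{exhausted} if at least half of its items are sold out when its first switcher arrives. With probability $4^{-k}$ all locals of a given vertex are active. A cheap item then survives them only if more than $k$ of them see a price above $1/M$, which has probability at most $0.2$. By Markov's inequality, the locals of a good vertex then exhaust it with probability at least $0.4$. These events are independent across vertices. So some vertex of the path is exhausted with probability at least $1-e^{-4}$.

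Suppose a vertex of the path is exhausted, and fix a cheap item of the next vertex. Each of the $100k$ switchers, independently with probability at least $0.45$, has a favorite that is already gone and sees this item at a price of at most $1/M$. She then buys it if it is in stock. By Hoeffding's inequality the item survives with probability at most $e^{-38k}$. So the next vertex fails to be exhausted with probability at most $3e^{-38k}$. By a union bound, the last vertex of the path is exhausted with probability at least $1-e^{-4}-3Le^{-38k}\ge1/2$. Its expected shortfall is then at least $25k$, which completes the proof.
\end{proof}

\section{Leftover versus time out of stock (Lemmas~\ref{lem:decomp} and \ref{lem:tradeoff})}\label{sec:random}

\subsection{Reducing to counters}

Let $\omega_1,\dots,\omega_n$ be independent. A \emph{counter} is a family of integer random variables $X(S)$, for $S\subseteq[n]$, such that $X(S)$ is a function of $(\omega_t)_{t\in S}$ and $X(S\cup\{t\})-X(S)\in\{0,1\}$ always.

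Fix static prices and an item $j$, and write $K=k_j$. Give $j$ unlimited supply and leave the other supplies unchanged. This has no effect up to the $K$-th sale of $j$. Let $\omega_t$ consist of the values and the arrival time of buyer $t$. Let $X(S)$ be the number of copies of $j$ sold when only the buyers in $S$ take part.

\begin{claim}
$X$ is a counter.
\end{claim}
\begin{proof}
Compare the runs with and without buyer $t$. We show that the sales of the first run always equal those of the second plus at most one copy of one item $i$. This holds just after $t$ arrives. A later buyer chooses differently in the two runs only if $i$ is sold out in the first and she buys $i$ in the second. Then the difference at $i$ disappears. It is replaced by whatever she buys in the first run, if anything.
\end{proof}

Let $S_s$ contain each buyer independently with probability $s$, independently of $\omega$, and let $Q_c(s)=\Pr[X(S_s)\ge c]$. The buyers who arrive by time $s$ are distributed as $S_s$, in uniformly random order. Therefore
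\begin{equation}\label{eq:gh}
g=\E\big(K-X([n])\big)_+,\qquad h=\int_0^1Q_K(s)\,ds .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
The expected revenue is $\sum_j\mu_jk_jp_j$. If buyer $t$ arrives at time $s$, she finds $j$ in stock with probability $\Pr[X(S_s\setminus\{t\})<K]\ge1-Q_K(s)$, regardless of $v_t$. Averaging over $s$, she obtains her first choice with probability at least $\min_j\delta_j$. So the expected utility is at least $(\min_j\delta_j)U(p)$.
\end{proof}

\subsection{Bounds for every supply}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}(a)]
Let $T_r$ be a uniformly random $r$-subset of $[n]$, and let $H=\sum_{r=0}^n\Pr[X(T_r)\ge K]$. For uniform $s$, the size of $S_s$ is uniform on $\{0,\dots,n\}$. Hence $h=H/(n+1)$, and we must show that
\[
gH\le(n+1-H)/4 .
\]
We prove this for all counters by induction on $n$. If $X(\emptyset)\ge K$, both sides vanish. If $X(\emptyset)<K$ and $n=0$, then $H=0$.

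Otherwise choose $t$ uniformly and reveal $\omega_t$. Let $g'$ and $H'$ be the two quantities for the counter $S\mapsto X(S\cup\{t\})$ on $[n]\setminus\{t\}$. Let $H^-$ be the second quantity for the counter $S\mapsto X(S)$ on the same set; it depends on $t$ but not on $\omega_t$. With $Q=Q_K(1)$ we have
\[
\E[g'\mid t]=g,\qquad \E H'=H,\qquad \E H^-=H-Q,\qquad H'\ge H^-.
\]
Moreover $g-g'\le1-Q$. Indeed, replacing an independent copy of $\omega_t$ by the revealed value raises $X([n])$ by at most one. This lowers $(K-X([n]))_+$ by at most one, and only if it was positive. Since $\E[(g-g')H^-]=0$, the induction hypothesis gives
\[
gH=\E[g'H']+\E[(g-g')(H'-H^-)]\le\frac{n-H}4+(1-Q)Q\le\frac{n+1-H}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}(b)]
The argument is a classical one from reliability theory; compare \cite{BEM66}. Let $f(S)\in[0,1]$ be a function of $(\omega_t)_{t\in S}$ that is non-increasing in $S$. We claim that $\E[f(S_s)^s]\ge(\E f([n]))^s$ for $s\in(0,1)$.

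Use induction on $n$, the case $n=0$ being trivial. Let $a=\E f([n-1])$, which we may assume is positive, and write $\E[f([n])\mid\omega_n]=ab$ with $b\in[0,1]$. Conditioning on buyer $n$ and using the induction hypothesis,
\[
\E[f(S_s)^s]\ge a^s\big(1-s+s\,\E[b^s]\big)\ge a^s(1-s+s\,\E b)\ge(a\,\E b)^s .
\]
Taking $f=\one\{X<K\}$ gives $1-Q_K(s)\ge(1-Q_K(1))^s\ge(1-\mu_j)^s$. Now integrate over $s$.
\end{proof}

\subsection{The sharp constant}

The proof of part (c) has three steps. First, $Q_c$ grows quickly in $s$ whenever the value $c$ is unlikely. Second, integrating this fact links the tail of the leftover to the tail of the time out of stock. Third, the Pr\'ekopa--Leindler inequality passes from tails to expectations.

\paragraph{A truncated Gaussian profile.} Let $\mathcal I=\Phi'\circ\Phi^{-1}$, so that $\mathcal I\mathcal I''=-1$. For $\xi\in(0,1/2)$ define, on $[0,1]$,
\[
I(x)=\frac{\mathcal I(\xi+(1-2\xi)x)-\mathcal I(\xi)}{1-2\xi}.
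\]
This function is smooth, concave, and symmetric about $1/2$. It satisfies $I(0)=I(1)=0$, $II''\ge-1$, and $|I'|\le A:=\Phi^{-1}(1-\xi)$.

Let $F:\R\to(0,1)$ solve $F'=I(F)$ with $F(0)=1/2$. It is an increasing bijection with $F(-z)=1-F(z)$. It is log-concave because $I(x)/x$ is non-increasing. By dominated convergence,
\begin{equation}\label{eq:cxi}
c_\xi:=\int_0^\infty F(-z)\,dz=\int_0^{1/2}\frac{x\,dx}{I(x)}\ \longrightarrow\ \int_0^\infty\Phi(-z)\,dz=\frac1{\sqrt{2\pi}}\qquad(\xi\to0).
\end{equation}

The first step is an isoperimetric inequality in the spirit of Margulis \cite{Mar74} and Talagrand \cite{Tal93}. We prove it one coordinate at a time, following the method of Bobkov \cite{Bob97}.

\begin{claim}\label{cl:iso}
Let $c$ be an integer, $s\in(0,1)$, and $\beta=Q_c(s)-Q_{c+1}(s)$. Then
\[
\big(I(Q_c(s))-2A\beta\big)_+^2\le\beta\, s\,Q_c'(s).
\]
\end{claim}
\begin{proof}
Let $\mathcal F_t$ record $\omega_1,\dots,\omega_t$ and $S_s\cap[t]$. For $\kappa>0$ put
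\[
M_t=\Pr[X(S_s)\ge c\mid\mathcal F_t],\quad B_t=\kappa+\Pr[X(S_s)=c\mid\mathcal F_t],\quad m_t=\Pr[X(S_s\setminus\{t\})\ge c\mid\mathcal F_t].
\]
The first two are martingales, and $m_t$ is $\mathcal F_{t-1}$-measurable. Because $X$ is a counter, $e_t:=M_t-m_t$ lies in $[0,B_t]$. Differentiating $Q_c$ in each inclusion probability (Russo's formula) gives $\sum_t\E e_t=sQ_c'(s)$.

For $b>0$ let $J(x,b)=(x-2Ab)_+^2/b$. This function is jointly convex, and non-decreasing in $x$. Let $L_t=I(m_t)+I'(m_t)e_t$. Concavity of $I$ gives $\E[L_t\mid\mathcal F_{t-1}]\ge I(M_{t-1})$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
J(I(M_{t-1}),B_{t-1})\le\E[J(L_t,B_t)\mid\mathcal F_{t-1}].
\end{equation}
We also have, pointwise,
\begin{equation}\label{eq:step}
J(L_t,B_t)\le J(I(M_t),B_t)+e_t .
\end{equation}
To see this, let $y=L_t-2AB_t$. We may assume $y>0$. On $[m_t,M_t]$ we have $I\ge L_t-2Ae_t\ge y$, and so $I''\ge-1/y$. By Taylor's theorem, $L_t-I(M_t)\le e_t^2/(2y)$. Convexity of $x\mapsto x_+^2$ then gives
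\[
y^2-(I(M_t)-2AB_t)_+^2\le2y\,(L_t-I(M_t))\le e_t^2\le e_tB_t,
\]
which is \eqref{eq:step}.

Finally $I(M_n)=0$, since $M_n\in\{0,1\}$. Summing \eqref{eq:jensen} and \eqref{eq:step} over $t$ yields $J(I(Q_c(s)),\beta+\kappa)\le sQ_c'(s)$. Multiply by $\beta+\kappa$ and let $\kappa\to0$.
\end{proof}

Let $G=(K-X([n]))_+$ be the leftover and $\tau$ the time out of stock. Then $\E G=g$, $\E\tau=h$, and $\Pr[\tau\ge b]=Q_K(1-b)$ for $b\in(0,1)$.

\begin{claim}\label{cl:tails}
Let $C=1+3A$. For every integer $a\ge1$ and every $b>0$,
\[
\Pr[G\ge a]\,\Pr[\tau\ge b]\le F\big(-(\sqrt a-C)\sqrt b\big)^2 .
\]
\end{claim}
\begin{proof}
We may assume that both probabilities are positive. Then $b<1$, and $0<Q_c(s)<1$ whenever $K+1-a\le c\le K$ and $1-b\le s\le1$. Since $(1-b)e^b<1$, we can define
\[
z_i(u)=F^{-1}\big(Q_{K+1-i}((1-b)e^u)\big),\qquad 1\le i\le a,\quad 0\le u\le b .
\]
Fix $i\ge2$, and let $\sigma=z_i-z_{i-1}$ and $\beta=F(z_i)-F(z_{i-1})$. Claim~\ref{cl:iso} shows that $\beta>0$ and that $F'(z_i)z_i'\ge F'(z_i)^2/\beta-4AF'(z_i)$. As $|(\ln F')'|\le A$, we have $\beta\le F'(z_i)(e^{A\sigma}-1)/A$. Hence
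\[
z_i'\ge\frac A{e^{A\sigma}-1}-4A\ge\frac1\sigma-5A .
\]
So the functions $y_i(u)=z_i(u)-z_1(0)+5Au$ satisfy $y_1\ge0$ and, for $i\ge2$, both $y_i>y_{i-1}$ and $y_i'\ge1/(y_i-y_{i-1})$.

We show by induction that $y_i(u)\ge\rho_i\sqrt u$, where $\rho_i=2\sqrt i-2$. Note that $\rho_i(\rho_i-\rho_{i-1})<2$. For $i\ge2$ the inequality is strict at $u=0$. At a first point of equality we would have
\[
y_i'(u)\ge\frac1{(\rho_i-\rho_{i-1})\sqrt u}>\frac{\rho_i}{2\sqrt u},
\]
which is impossible when $y_i$ reaches the curve $\rho_i\sqrt u$ from above.

Taking $i=a$ and $u=b$ gives $z_a(b)-z_1(0)\ge2(\sqrt a-C)\sqrt b$. Now $\Pr[\tau\ge b]=F(z_1(0))$ and $\Pr[G\ge a]=1-Q_{K+1-a}(1)\le F(-z_a(b))$. The claim follows from the log-concavity of $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}(c)]
By \eqref{eq:cxi}, choose $\xi$ with $c_\xi\le1/\sqrt{2\pi}+\gamma$. Let $G^*=(\sqrt G-C)_+^2$. Claim~\ref{cl:tails} with $a=\lceil(\sqrt x+C)^2\rceil$ gives
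\[
\Pr[G^*\ge x]\,\Pr[\tau\ge b]\le F(-\sqrt{xb})^2\qquad\text{for all }x,b>0 .
\]
In logarithmic coordinates, the Pr\'ekopa--Leindler inequality \cite{Pre73} reads as follows. If non-negative measurable functions on $(0,\infty)$ satisfy $f_1(x)f_2(b)\le f(\sqrt{xb})^2$ for all $x$ and $b$, then $\int f_1\int f_2\le(\int f)^2$. Hence $\E[G^*]\,h\le c_\xi^2$. By Minkowski's inequality, $\sqrt g\le\sqrt{\E G^*}+C$. Therefore $\sqrt{gh}\le c_\xi+C\sqrt h$.
\end{proof}

\section{Discussion}

With unit-demand buyers, prices need not react to anything in order to be near-optimal for arbitrarily many items. A small random discount suffices in worst-case order, and static prices suffice in random order. In each case we have found the leading constant of the optimal loss.

We have not found the exact ratios for fixed $k\ge2$. In worst-case order, our bound exceeds $1/2$ only from about $k=40$, and the power of stationary pricing for smaller supply is open. In random order, we conjecture that static prices attain the single-item ratio $1-e^{-k}k^k/k!$ for every $k$. Theorem~\ref{thm:random} proves this for $k=1$ and to first order for large $k$. Our prices are also obtained by an existence argument, and we have not studied how to compute them efficiently from samples.

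\begin{thebibliography}{CDHW25}\small
\bibitem[AM23]{AM23} N.~Arnosti and W.~Ma. Tight guarantees for static threshold policies in the prophet secretary problem. \emph{Operations Research}, 2023. arXiv:2108.12893.
\bibitem[BEM66]{BEM66} Z.~W. Birnbaum, J.~D. Esary, and A.~W. Marshall. A stochastic characterization of wear-out for components and systems. \emph{Annals of Mathematical Statistics}, 1966.
\bibitem[Bob97]{Bob97} S.~G. Bobkov. An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Annals of Probability}, 1997.
\bibitem[CCF+22]{CCF22} J.~Correa, A.~Cristi, A.~Fielbaum, T.~Pollner, and S.~M. Weinberg. Optimal item pricing in online combinatorial auctions. \emph{IPCO}, 2022.
\bibitem[CDH+17]{CDH17} S.~Chawla, N.~R. Devanur, A.~E. Holroyd, A.~R. Karlin, J.~B. Martin, and B.~Sivan. Stability of service under time-of-use pricing. \emph{STOC}, 2017.
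\bibitem[CDHW25]{CDHW25} S.~Chawla, T.~Dang, Z.~Huang, and Y.~Wang. Multi-unit combinatorial prophet inequalities. arXiv:2505.16054, 2025.
\bibitem[CDL24]{CDL24} S.~Chawla, N.~R. Devanur, and T.~Lykouris. Static pricing for multi-unit prophet inequalities. \emph{Operations Research}, 2024. arXiv:2007.07990.
\bibitem[CTT19]{CTT19} S.~Chawla, Y.~Teng, and C.~Tzamos. Buy-many mechanisms are not much better than item pricing. \emph{EC}, 2019.
\bibitem[EHKS18]{EHKS18} S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for combinatorial auctions and matroids. \emph{SODA}, 2018. arXiv:1710.11213.
\bibitem[FGL15]{FGL15} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. \emph{SODA}, 2015.
\bibitem[HKS07]{HKS07} M.~Hajiaghayi, R.~Kleinberg, and T.~Sandholm. Automated online mechanism design and prophet inequalities. \emph{AAAI}, 2007.
\bibitem[Hua26]{Hua26} Z.~Huang. How many prices suffice? Pricing in multi-unit combinatorial prophet inequalities. arXiv:2611.35365, 2026.
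\bibitem[JMZ23]{JMZ23} J.~Jiang, W.~Ma, and J.~Zhang. Tightness without counterexamples: A new approach and new results for prophet inequalities. \emph{EC}, 2023.
\bibitem[KS77]{KS77} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bulletin of the AMS}, 1977.
\bibitem[Mar74]{Mar74} G.~A. Margulis. Probabilistic characteristics of graphs with large connectivity. \emph{Problemy Peredachi Informatsii}, 1974.
\bibitem[Pr\'e73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci.\ Math.\ (Szeged)}, 1973.
\bibitem[SC84]{SC84} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 1984.
\bibitem[Sch83]{Sch83} G.~Schnitger. On depth-reduction and grates. \emph{FOCS}, 1983.
\bibitem[Slu77]{Slu77} E.~V. Slud. Distribution inequalities for the binomial law. \emph{Annals of Probability}, 1977.
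\bibitem[Tal93]{Tal93} M.~Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geometric and Functional Analysis}, 1993.
\bibitem[TW26]{TW26} Y.~Teng and Y.~Wang. Learning anonymous pricing for online resource allocation. arXiv:2606.26651, 2026.
\bibitem[Vij21]{Vij21} S.~Vijaykumar. Stability and efficiency of random serial dictatorship. arXiv:2110.07024, 2021.
\end{thebibliography}

\end{document}
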